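\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\cla}{{\cal A}}
\newcommand{\clb}{{\cal B}}
\newcommand{\clc}{{\cal C}}
\newcommand{\cld}{{\cal D}}
\newcommand{\clh}{{\cal H}}
\newcommand{\cli}{{\cal I}}
\newcommand{\clj}{{\cal J}}
\newcommand{\clk}{{\cal K}}
\newcommand{\clm}{{\cal M}}
\newcommand{\clo}{{\cal O}}
\newcommand{\clp}{{\cal P}}
\newcommand{\clu}{{\cal U}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\GK}{{\rm GKdim}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\id}{{\rm id}}
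\newcommand{\pf}{\noindent{\it Proof :} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\large\bf Classification of non-tracial quantum homogeneous surfaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine all faithful ergodic actions of non-Kac compact quantum groups whose algebra of polynomial functions has no zero divisors and has Gelfand--Kirillov dimension less than three. Neither the quantum group nor the space is prescribed. The space is a Podle\'s sphere, a twisted equatorial sphere, the quantum real projective plane or one of a sequence of quantum discs. The quantum group is $SO_\mu(3)$, $SU_{-\mu}(2)$ or one of two forms of $O_\mu(3)$. We also show that every ergodic action on the $C^*$ algebra $S^2_{\mu,c}$ ($c>0$) has quadratic growth. As a consequence, the only compact quantum groups without zero divisors which act faithfully and ergodically on this $C^*$ algebra are the quantum $SO(3)$ groups.
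\end{abstract}

\section{Introduction}

Quantum isometry groups of spectral triples were introduced by Goswami and by Bhowmick and Goswami (\cite{G1}, \cite{BG1}). The classical theory suggests that the symmetries of a connected, finite dimensional space should form something like a Lie group. For classical spaces this is known in a strong form: a compact quantum group acting faithfully and smoothly on a compact connected manifold is a group (\cite{GJ}, \cite{G2}). For noncommutative spaces the main test case has been the Podle\'s spheres $S^2_{\mu,c}$, and there the evidence is mixed. For a natural equivariant Dirac operator the quantum isometry group is $SO_\mu(3)$ (\cite{BG2}). For the Dirac operator of Chakraborty and Pal, Bhowmick and Goswami showed in \cite{BG3} that it is not a matrix quantum group and has no $C^*$-action. Behind these computations lie two questions which do not refer to any Dirac operator. Which quantum groups can act transitively on a noncommutative surface, and which noncommutative surfaces are homogeneous?

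The known classifications fix one side of the problem. Podle\'s \cite{P1}, Wassermann \cite{Was}, Tomatsu \cite{T1} and finally De Commer and Yamashita \cite{DY} classify ergodic actions of a given group, namely $SU(2)$ or its deformation. Results such as \cite{BG2} and \cite{BhG} start from a given algebra, with a Dirac operator or a space of linear coordinates to be preserved, and compute the group from the defining relations.

In this article we fix neither side. An ergodic action has a canonical dense subalgebra $\clp$ of polynomial functions. For a homogeneous space of a compact Lie group, $\clp$ is a domain exactly when the space is connected, and its Gelfand--Kirillov dimension $\GK\clp$ is the dimension of the space. Our main result, Theorem \ref{main}, is the following.

\medskip\noindent
{\it Let a compact quantum group $G$, not of Kac type, act faithfully and ergodically on a unital $C^*$ algebra. If $\clp$ is a domain and $\GK\clp<3$, then for some $0<\mu<1$ the action is one of these:}
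\begin{center}
\begin{tabular}{rll}
(I) & $SO_\mu(3)$ & on a Podle\'s sphere $S^2_{\mu,c}$, $0\le c\le\infty$;\\
(II) & $SO_\mu(3)$ & on the quantum real projective plane;\\
(III) & $SU_{-\mu}(2)$ & on a quantum disc $\ID_{\mu,k}$, $k=0,1,2,\dots$;\\
(IV) & $O_\mu(3)$ & on the equatorial sphere $S^2_{\mu,\infty}$;\\
(V) & $O'_\mu(3)$ & on the twisted equatorial sphere.
\end{tabular}
\end{center}
The five families are described in Subsection \ref{models}. So the $\mu$-deformed relations, of the space as well as of the group, are consequences of homogeneity, connectedness and dimension.

On the $C^*$ algebra $S^2_{\mu,c}$, $c>0$, of \cite{BG3}, two of the hypotheses are automatic. We prove that for every ergodic action on it, $G$ is not of Kac type and $\GK\clp\le2$. No smoothness is assumed, and $\clp$ is not assumed to be related to the usual coordinates. This gives all ergodic actions on $S^2_{\mu,c}$, and on the Toeplitz algebra, for which $\clp$ is a domain (Theorem \ref{sphere}).

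The proof filters $\clp$ by the largest modular weight of an irreducible subspace and shows that the associated graded algebra is part of a quantum plane. The main difficulty is to exclude nilpotent elements from it, since nothing is known about $G$ and there is no Lie algebra to use. The passage to a curve with an automorphism follows the idea of Artin and Stafford \cite{AS}. Limits along highest weight vectors have been used for the known $q$-deformations in \cite{INT}, \cite{T2} and \cite{BGN}; here they serve to discover the group. We do not treat Kac type actions, such as those on noncommutative tori, and we do not classify actions for which $\clp$ has zero divisors.

\section{Notations and Preliminaries}

\subsection{Compact quantum groups and ergodic actions}

We refer to \cite{NT} for compact quantum groups (CQG). For a CQG $G$ let $\clo=\clo(G)$ be its Hopf $*$-algebra, $\kappa$ the antipode and $h$ the Haar state. A representation is a finite dimensional unitary comodule $V$, written $e_j\mapsto\sum_ie_i\ot u_{ij}$ in an orthonormal basis. The Woronowicz characters give a positive operator $\rho$ on every representation. These operators commute with intertwiners, are multiplicative on tensor products, have inverse eigenvalues on conjugate representations, and satisfy $\Tr\,\rho=\Tr\,\rho^{-1}=:d(V)$. Our convention is that if $\rho e_i=\lambda_ie_i$, then
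\begin{equation}\label{wor}
\sum_i\lambda_iu_{ij}u_{il}^*=\lambda_j\delta_{jl},\qquad
\kappa^2(u_{ij})=\frac{\lambda_i}{\lambda_j}u_{ij},\qquad
h(u_{ij}u_{kl}^*)=\delta_{ik}\delta_{jl}\frac{\lambda_j}{d(V)},
\end{equation}
the last formula being for irreducible $V$. The CQG is of Kac type if $\rho=1$ throughout. The partial trace $\id\ot\Tr(\rho\,\cdot)$ maps ${\rm End}_G(V\ot W)$ into ${\rm End}_G(V)$. Hence, if $V$ is irreducible, $m:V\ot W\to Z$ is a coisometric intertwiner and $(e_i)$ is a basis of $W$ as above, then
\begin{equation}\label{ptr}
\sum_i\lambda_i\|m(v\ot e_i)\|^2=\frac{d(Z)}{d(V)}\|v\|^2\qquad(v\in V).
\end{equation}

By an action we mean a $C^*$-action $\alpha:\cla\to\cla\ot C(G)$ on a unital $C^*$ algebra, with the density condition of Podle\'s. The finite dimensional $\clo$-comodules in $\cla$ span a dense $*$-subalgebra $\clp$ (\cite{P2}), on which $\rho$ acts as an automorphism. The action is faithful if the coefficients of $\clp$ generate $\clo$. It is ergodic if $(\id\ot h)\alpha=\omega(\cdot)1$ for a state $\omega$.

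The following facts about ergodic actions are in \cite{Boca} and \cite[Section 2]{BDV}. The isotypic components of $\clp$ are finite dimensional, and $\omega(a^*b)$ is an invariant inner product on $\clp$. There is an automorphism $\sigma$ of $\clp$, diagonalizable with positive eigenvalues, such that $\omega(ab)=\omega(b\sigma(a))$, $\sigma(a^*)=\sigma^{-1}(a)^*$, and $\sigma\rho^{-1}$ is an intertwiner. The group $\sigma^{i\tau}$, $\tau\in\mathbb R$, extends to the GNS image of $\cla$, where $\omega$ is a faithful KMS state. If the action is faithful and $\omega$ is a trace, then $\rho$ is an intertwiner on $\clp$, so $G$ is of Kac type.

Let $F\subset\clp$ be finite dimensional and invariant under $G$ and $\sigma$. If $f$ runs over an orthonormal basis of $F$, then $\sum ff^*$ is fixed by $G$, so
\begin{equation}\label{row}
\sum_fff^*=\Tr(\sigma|_F)\,1 .
\end{equation}

\subsection{Domains of small growth}

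We use the following facts about domains over $\IC$; see \cite{KL}. A domain of finite Gelfand--Kirillov dimension has a division ring of fractions. It is $\IC$ if the dimension is less than $1$. It is commutative if the dimension is less than $2$, by the theorems of Bergman, Small--Warfield and Tsen. We also use Hopf's lemma: nonzero finite dimensional subspaces $U,W$ of a field containing $\IC$ satisfy
\begin{equation}\label{hopf}
\dim UW\ge\dim U+\dim W-1 .
\end{equation}

\subsection{The model spaces}\label{models}

Let $0<\mu<1$, and let $V_j$ be the irreducible representation of $SU_{\pm\mu}(2)$ of dimension $j+1$. The Podle\'s sphere $S^2_{\mu,c}$ has generators $A=A^*$ and $B$ with
\[
AB=\mu^{-2}BA,\qquad B^*B=A-A^2+c,\qquad BB^*=\mu^2A-\mu^4A^2+c .
\]
For $c=\infty$ the last two relations are $B^*B=1-A^2$ and $BB^*=1-\mu^4A^2$. In that case $(A,B)\mapsto(-A,-B)$ commutes with $SO_\mu(3)$. This gives the action (IV) of $O_\mu(3)=SO_\mu(3)\times\IZ_2$, and the fixed points of $\IZ_2$ give (II); see \cite{HMS}.

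Let $w$ be the element of order two in the maximal torus of $SO_\mu(3)$. Twisting (IV) by the nontrivial dual $2$-cocycle of the subgroup $\langle w\rangle\times\IZ_2$ gives (V). Thus $\clo(O'_\mu(3))=\clo(SO_\mu(3))\rtimes\IZ_2$, where $\IZ_2$ is group-like and acts as conjugation by $w$. The twisted sphere has the relations of $S^2_{\mu,\infty}$, except that $AB=-\mu^{-2}BA$.

By \cite[Part I, Theorem 6.4, and Part II, Theorem 2.4]{DY}, the ergodic actions of $SU_{\pm\mu}(2)$ correspond to connected weighted graphs with a base vertex, subject to three conditions. Opposite edges have inverse weights. The weights leaving each vertex add up to $\mu+\mu^{-1}$. For the sign $+$, each vertex has an even number of loops. The number of closed walks of length $n$ at the base vertex is $\dim{\rm Hom}(V_1^{\ot n},\clp)$, and changing the base vertex is an equivariant Morita equivalence. The two-sided infinite path gives (I), and $D_\infty$ based at a leaf gives (II).

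The half-line with one loop at its end has a unique system of weights. We write $\ID_{\mu,k}$ for the $SU_{-\mu}(2)$-space at distance $k$ from the loop. It contains $V_j$ once if $j$ is even or $j>2k$, and not otherwise. The space $\ID_{\mu,0}$ has one generator $a$ with $aa^*+\mu a^*a=1$, and its $C^*$ algebra is the Toeplitz algebra.

All these CQG's are coamenable, so in each case $\clp$ determines $\cla$.

\begin{lmma}\label{list}
In {\rm(I)--(V)}, $\clp$ is a domain of quadratic growth. Conversely, let one of $SU_{\pm\mu}(2)$, $SO_\mu(3)$, $O_\mu(3)$, $O'_\mu(3)$ act faithfully and ergodically, so that $\clp$ is an infinite sum of irreducibles of pairwise different dimensions. Then the action is one of {\rm(I)--(V)}.
\end{lmma}

\pf The spheres and $\ID_{\mu,0}$ are generalized Weyl algebras over a polynomial ring, hence domains, and (II) is a subalgebra of one. For $\ID_{\mu,k}$, $\clp$ is the endomorphism ring of a projective module over the polynomial algebra of $\ID_{\mu,0}$. This module contains each $V_j$, $j\ge k$, once. Comparing growth, it has rank one, so $\clp$ is a domain. The growth statement follows from the multiplicities.

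For the converse, take first $SU_{\pm\mu}(2)$ or $SO_\mu(3)$. The number of closed walks of length $2k$ lies between $\frac1{k+1}\binom{2k}{k}$ and $\binom{2k}{k}$. So the graph has norm $2$ and is infinite. Such a graph is one of the three above or the half-line. The half-line gives finite dimensional algebras, and a vertex of $D_\infty$ other than a leaf gives multiplicity two. This leaves (I)--(III).

An action of $O_\mu(3)$ restricts to (I) or (II), and $\IZ_2$ acts by a nontrivial equivariant automorphism. Every $V_{2j}$ has a vector of weight zero, so the automorphism is nontrivial on the weight zero algebra $\IC[A]$ or $\IC[A^2]$. Hence the spectrum of the generator has a nontrivial affine symmetry. This happens only for $S^2_{\mu,\infty}$, with $A\mapsto-A$, and we get (IV). The case of $O'_\mu(3)$ follows by untwisting. \qed

\section{Highest weight vectors}

Until Theorem \ref{main} we assume that {\it $G$ acts faithfully and ergodically, $\omega$ is not a trace, and $\clp$ is a finitely generated domain with $\GK\clp<3$}. Inverses are taken in the division ring of fractions of $\clp$.

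\begin{lmma}\label{grading}
We have $\sigma=\rho$ on $\clp$, and the set of eigenvalues is $t^{\IZ}$ for some $0<t<1$. Let $\clp_m$ be the eigenspace for $t^{-m}$. Then $\clp_0$ is commutative, and its field of fractions $K$ is the function field of a compact Riemann surface. Each $Q_m=K\clp_m$ is one dimensional over $K$, and the nonzero homogeneous elements of $Q=\bigoplus Q_m$ form a group.
\end{lmma}

\pf The commuting automorphisms $\sigma,\rho$ grade $\clp$. Since $\clp$ is a finitely generated $*$-algebra without zero divisors, the degrees form a group $\IZ^r$, $r\ge1$. Let $\clp_0$ be the neutral component. If $\clp_0=\IC$, then every homogeneous element is a multiple of a unitary, which forces $\sigma=\id$. So $\GK\clp_0\ge1$. Multiplying by monomials in $r$ elements of independent degrees gives $\GK\clp\ge\GK\clp_0+r$. Hence $r=1$ and $\GK\clp_0<2$. So $\clp_0$ is commutative and $K$ has transcendence degree one.

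Suppose $\sigma\ne\rho$. As $r=1$, $\sigma$ is a real power of the intertwiner $\sigma\rho^{-1}$. So there is a representation $V\subset\clp$ on which $\sigma=\lambda<1$. For an orthonormal basis of $V^k$, (\ref{row}) gives $\sum ff^*=\lambda^k\dim V^k\to0$. This contradicts $\|f\|\ge1$.

For nonzero $b,b'\in\clp_m$ and $a\in\clp_0$ we have $b'=(b'b^*)(bb^*)^{-1}b$ and $bab^{-1}=(bab^*)(bb^*)^{-1}$. This proves the statements on $Q$.

It remains to see that $K$ is finitely generated. Fix nonzero $b\in\clp_1$ and $a\in\clp_0$, and let $U_k$ be the span of $b^iab^{-i}$, $0\le i\le k$. Since $K$ is commutative, $U_k^kb^k$ is spanned by words of length $2k$ in $a,b$. The spaces $U_k^kb^{k+i}$, $0\le i\le k$, are independent. So by (\ref{hopf}), $k^2(\dim U_k-1)=o(k^3)$. Hence $U_k=U_{k+1}$ for some $k$, and the orbit of $a$ under $\Ad b$ spans a finite dimensional space. Writing the generators of $\clp$ in the form $a_1a_2^{-1}b^m$, we see that finitely many such orbits generate $K$. \qed

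Elements of $Q_m$ are said to have {\it weight} $m$. The next estimate is the place where the $C^*$ algebra enters.

\begin{lmma}\label{bound}
There is a constant $\delta$ such that for all representations $F\subset\clp$, all $m\in\IZ$ and all integers $k\ge0$,
\[
\dim(F\cap\clp_m)\le k\delta+t^{k+m}d(F).
\]
\end{lmma}

\pf Regard $\omega$ as a probability measure on the spectrum $\Omega$ of the closure of $\clp_0$. Fix $0\ne b\in\clp_1$, and let $\delta$ be the number of zeros of $b^*b$ on the Riemann surface. The function $b^{*k}b^k=\prod_{i=0}^{k-1}b^{-i}(b^*b)b^i$ has at most $k\delta$ zeros. Every character of $\clp_0$ extends to a place of $K$, so the zero set $\Omega_k$ of $b^{*k}b^k$ in $\Omega$ has at most $k\delta$ points. For polynomials $p$ with $p(0)=0$ we have $\omega(p(b^{*k}b^k))=t^k\omega(p(b^kb^{*k}))$. Hence $\omega(\Omega\setminus\Omega_k)\le t^k$.

At a point $z\in\Omega$ the positive form $(f,f')\mapsto(ff'^*)(z)$ on $\clp_m$ has rank at most one, because $\dim_KQ_m=1$. So the $f\in F\cap\clp_m$ for which $ff^*$ vanishes on $\Omega_k$ form a subspace $F'$ of codimension at most $k\delta$. For an orthonormal basis of $F'$, (\ref{row}) gives $\sum ff^*\le d(F)$. Therefore $t^{-m}\dim F'=\omega(\sum ff^*)\le t^kd(F)$. \qed

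Let $F_n$ be the sum of the irreducible representations in $\clp$ all of whose weights are at most $n$. Then $F_{-1}=0$ and $F_nF_k\subset F_{n+k}$. Put
\[
R_n=F_n/F_{n-1},\qquad R=\bigoplus_nR_n,\qquad\Sigma=\{n:R_n\ne0\}.
\]
Thus $R$ is a graded comodule algebra. An element of $F_n$ or $R_n$ of weight $n-\gamma$ is said to have {\it depth} $\gamma$. These elements form subspaces $F_{n,\gamma}$ and $R_{n,\gamma}$.

\begin{ppsn}\label{top}
We have $\dim F_{n,\gamma}\le{\rm const}\cdot(\gamma+1)$. The set $\Sigma$ is a nonzero submonoid of $\IN$. For $n\in\Sigma$, $R_n$ is irreducible and self-conjugate, $\dim F_{n,0}=1$, and $\dim R_{n,\gamma}=\dim R_{n,2n-\gamma}$.
\end{ppsn}

\pf Let $F\subset F_n$ be a representation and put $E=t^nd(F)$. Fix $k_0$ with $t^{k_0}\le(1-t)/2$. Lemma \ref{bound} with $k=\gamma+k_0$ gives
\[
\dim(F\cap\clp_{n-\gamma})\le(\gamma+k_0)\delta+t^{k_0}E .
\]
Multiplying by $t^\gamma$ and summing gives $E\le{\rm const}+E/2$. So $E$ is bounded independently of $F$ and $n$. This proves the first claim and shows that $F_n$ is finite dimensional.

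If $\dim F_{n,0}\ge2$, then $\dim F_{kn,0}\ge k+1$ by (\ref{hopf}), which is impossible. Every irreducible constituent of $R_n$ has a vector of weight $n$, so $R_n$ is zero or irreducible. Products of vectors of depth zero are nonzero, so $\Sigma$ is a monoid. It is nonzero because $\rho\ne\id$.

Let a representation $V\subset\clp$ have extreme weights $n$ and $-n'$. Then $V^k$ has extreme weights $kn$ and $-kn'$, and its dimension grows polynomially. Since $\Tr\,\rho=\Tr\,\rho^{-1}$ on $V^k$, we get $n=n'$. Hence $F_n^*=F_n$, which gives the remaining claims. \qed

From now on all degrees $n,N,M,\dots$ are taken in $\Sigma$. Let $g=\gcd\Sigma$. The lines $F_{n,0}$ satisfy $F_{n,0}F_{k,0}=F_{n+k,0}$, so there is $x\in Q_g$ such that $x_n=x^{n/g}$ spans $F_{n,0}$ for every $n$. Give $R_n$ the invariant inner product with $\|x_n\|=1$. The multiplication $m:R_N\ot R_n\to R_{N+n}$ is then a coisometry, since $mm^*$ is a scalar and $m^*x_{N+n}=x_N\ot x_n$.

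We have $F_{n,\gamma}x_n^{-1}\subset F_{n+k,\gamma}x_{n+k}^{-1}$. By Proposition \ref{top} these spaces are equal, for large $n$, to one finite dimensional space $Y_\gamma\subset Q_{-\gamma}$. It is invariant under each $\Ad x_k$, hence under $\Ad x$. It follows that $Y=\bigoplus_{\gamma\ge0}Y_\gamma$ is a subalgebra of $Q$, and $x^{-1}\in Y_g$. Put
\[
C=Y/Yx^{-1}=\bigoplus_\gamma C_\gamma .
\]
The formula $v=(vx_n^{-1})x_n$ defines a homomorphism from $R$ to the skew polynomial ring $C[x;\Ad x]$. For fixed $\gamma$ and large $n$ it maps $R_{n,\gamma}$ bijectively onto $C_\gamma x_n$, because then $F_{n-1}=F_{n-g}$.

\begin{lmma}\label{inj}
This homomorphism is injective.
\end{lmma}

\pf Let $v\in R_n$ be a weight vector in the kernel. For each $\gamma$ we have $vR_{N,\gamma}=0$ when $N$ is large. With $e$ running over an orthonormal basis of $R_{N,\gamma}$, (\ref{ptr}) gives
\[
\sum_\gamma t^\gamma\sum_e\|ve\|^2=\frac{t^Nd(R_{n+N})}{d(R_n)}\|v\|^2\ge\frac{\|v\|^2}{d(R_n)} .
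\]
The left side tends to $0$ by Proposition \ref{top} and dominated convergence. \qed

So we regard $R_n$ as a subspace of $Cx_n$. The numbers
\[
E_n=t^nd(R_n)=\sum_\gamma t^\gamma\dim R_{n,\gamma}
\]
satisfy $E_N\le E_{N+n}$ and converge to $E=\sum_\gamma t^\gamma\dim C_\gamma<\infty$.

\section{The graded algebra $R$ and the quantum plane}

We shall show that $C$ is a polynomial ring in one variable. Fix $n>0$ and an orthonormal basis $e_0=x_n,e_1,\dots$ of $R_n$, where $e_i$ has depth $\gamma_i$. Let $S_i:R_N\to R_{N+n}$ be right multiplication by $e_i$. Coisometry of $m$ and (\ref{ptr}) give
\begin{equation}\label{two}
\sum_iS_iS_i^*=1,\qquad\sum_it^{\gamma_i}S_i^*S_i=1+\eta_N,\qquad\eta_N:=\frac{E_{N+n}}{E_N}-1 .
\end{equation}

\begin{lmma}\label{limit}
On vectors of bounded depth, $S_0^*S_0\to1$ and $S_i\to0$ for $i>0$, as $N\to\infty$. The limit $\|c\|=\lim_N\|cx_N\|$ is a Hilbertian norm on $C$. For $\gamma>0$, all eigenvalues of $\Ad x$ on $C_\gamma$ have modulus less than $1$.
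\end{lmma}

\pf We show by induction on $\gamma$ that on $R_{N,\gamma}$ the operators $1-S_0^*S_0$ and $S_i^*S_i$, $i>0$, are $O(\eta_N)$. The $S_i$ with $i>0$ raise the depth. So the first identity in (\ref{two}) and the induction hypothesis give $1-S_0S_0^*=O(\eta_N)$ in depth $\gamma$. For large $N$, $S_0$ is bijective in this depth, so the same holds for $1-S_0^*S_0$. The second identity then gives the bound on the other $S_i$.

We have $\|cx_{N+k}\|\le\|cx_N\|$, so the limit exists. It is nonzero for $c\ne0$, since $\sum_k\eta_{N+kn}<\infty$. Finally, let $c\in C_\gamma$ be an eigenvector with eigenvalue $\lambda$, and choose $n$ with $cx_n\in R_n$. Then $|\lambda|^{N/g}\|cx_{N+n}\|=\|x_N\cdot cx_n\|\to0$. \qed

By a {\it monomial} we mean a nonzero homogeneous element $y\in Q$ with $xyx^{-1}=\lambda y$ for a scalar $\lambda$. Its {\it rate} is $|\lambda|^{1/g}$.

\begin{lmma}\label{mono}
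The rates form a cyclic group. A monomial is determined up to a scalar by its weight and its rate. Each $Y_\gamma$ is spanned by monomials.
\end{lmma}

\pf As $C_{2n}\ne0$, there is a monomial $y\in Y_{2n}$ of rate less than $1$. Then $y^gx^{2n}\in K$ is an eigenfunction of $\Ad x$ whose eigenvalue is not of modulus one. So $\Ad x$ is an automorphism of infinite order of the Riemann surface, and it preserves the zeros and the poles of this function. Hence the surface is the sphere, and $K=\IC(z)$ with $xzx^{-1}=\lambda z$ and $|\lambda|\ne1$. The finite dimensional invariant subspaces of $K$ are therefore spanned by powers of $z$. If $y$ is a monomial of weight $m$, then $Q_m=Ky$ and $y^gx^{-m}\in K$. All three claims follow. \qed

In particular monomials commute up to scalars. The monomials of $Y$ outside $Yx^{-1}$ give a basis of $C$, and the product of two basis elements is a multiple, possibly zero, of a basis element. Let $\theta<1$ be the largest rate of a basis element of positive depth. We call the basis elements of rate $\theta$ {\it dominant}. For fixed $c\in C$ and fixed $v\in R_n$ of positive depth,
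\begin{equation}\label{decay}
\|cx_Nv\|=O(\theta^N).
\end{equation}
Our next aim is to show that there is only one dominant monomial. For this we study the stabilizer of the lines $\IC x_n$ and its first order neighbourhood in $G$.

A {\it word} is a tensor product $W=R_{n_1}\ot\cdots\ot R_{n_k}$; its degree is $\sum n_i$. Let $\clc$ consist of the maps between words which are obtained from identities and the maps $m$ by linear combinations, composition, adjoints and tensor products. These are $G$-intertwiners between words of equal degree. The {\it compression} of $T:R_N\ot W\to R_{N'}\ot W'$ is
\[
\bar T=(x_{N'}^*\ot1)\,T\,(x_N\ot1):W\to W',
\]
where vectors are regarded as maps from $\IC$. Let $\cld(W,W')$ be the set of compressions of maps in $\clc$. Let $p_n$ be the projection of $R_n$ onto $\IC x_n$, and let $L_M:R_n\to R_{M+n}$ be left multiplication by $x_M$.

\begin{lmma}\label{cat}
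{\rm(i)} $\cld$ contains $\clc$ and is closed under linear combinations, composition, adjoints and $T\mapsto T\ot1$. One pair $(N,N')$ suffices to obtain all of $\cld(W,W')$.

{\rm(ii)} For every word $W$ and every $n$ we have $1_W\ot p_n\in\cld$. Moreover there is an injective map $\iota:W\to W'$, into a word of the same length, with $\iota\ot x_n\in\cld(W,W'\ot R_n)$.
\end{lmma}

\pf (i) The map $T_k=(m\ot1)(1_{R_k}\ot T)(m^*\ot1)$ has the same compression as $T$. So $\cld(W,W')$ is a directed union of subspaces of a finite dimensional space. By (\ref{decay}),
\[
\|T_k(x_{k+N}\ot w)-x_{k+N'}\ot\bar Tw\|\to0\qquad(k\to\infty).
\]
Hence a product of compressions is a limit of compressions, and so lies in $\cld$. The other claims are clear.

(ii) We use induction on the length. For the empty word, $x_n$ is the compression of $m^*$, and $p_n=x_nx_n^*$. Let $W=W_1\ot R_a$. For any $M$, the induction hypothesis gives an injective $\iota$ on $W_1$ with
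\begin{equation}\label{iota}
\iota\ot L_M=(1\ot m)(\iota\ot x_M\ot1)\in\cld .
\end{equation}
This map is injective by Lemma \ref{inj}. The isometry in its polar decomposition also lies in $\cld$, and has the form $\iota'\ot U_M$, where $U_M$ preserves depth. Hence $\cld$ contains
\[
1_{W_1}\ot(U_M^*\ot1)\,m^*m\,(U_M\ot1),\qquad m:R_{M+a}\ot R_n\to R_{M+a+n}.
\]
By Lemma \ref{limit} this tends to $1_W\ot p_n$ as $M\to\infty$. This proves the first claim for all words of the given length. Now compose (\ref{iota}) with $1\ot m^*$, where $m^*:R_{M+a}\to R_{M+a-n}\ot R_n$, and then with $1\ot1\ot p_n$. We obtain $\iota\ot S_0^*L_M\ot x_n\in\cld$, and $S_0^*L_M$ is injective for large $M$. \qed

Let $(u^n_{ij})$ be the matrix of $R_n$ in the basis $(e_i)$, and put $X_n=u^n_{00}$. The top row defines an algebra homomorphism $r:R\to\clo$, $r(e_j)=u^n_{0j}$, since the coefficient of $x_n$ is a multiplicative functional on $R$. Let $\clm$ be the span of all $u^n_{0j}$ and $u^n_{j0}$ with $j>0$. Then $X_k\clm\subset\clm$. Put $\cli=\clo\clm\clo$. Modulo $\cli$ the matrices $u^n$ are block diagonal, and hence so are their inverses. So $\cli$ is a Hopf $*$-ideal, and $\clo/\cli=\clo(H)$ for a quantum subgroup $H$ of $G$.

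\begin{lmma}\label{conormal}
If $y$ is dominant and $yx_n\in R_n$, then $r(yx_n)\notin\cli^2$.
\end{lmma}

\pf Take $T\in\clc$ on $R_N\ot W\ot R_k$ with compression $1_W\ot p_k$. Consider the $(0,0)$ block, with respect to $R_N$, of the identity saying that $T$ is an intertwiner. It shows that $X_N[u^{W\ot R_k},1\ot p_k]$ has its entries in $\clm\clo$. That is, $X_Nu^W_{ab}u^k_{0j}$ and $X_Nu^W_{ab}u^k_{j0}$ lie in $\clm\clo$ for $j>0$. By faithfulness the coefficients of words span $\clo$. So for every $a\in\cli$ there is $M$ with $X_Ma\in\clm\clo$.

Put $\|a\|_h=h(aa^*)^{1/2}$. By (\ref{wor}), $\|r(v)\|_h^2=t^\gamma\|v\|^2/E_N$ for $v\in R_{N,\gamma}$. If $a$ is $u^k_{0j}$ or $u^k_{j0}$ with $j>0$, then unitarity or (\ref{wor}) gives
\[
aa^*\le{\rm const}\cdot(1-X_kX_k^*)={\rm const}\cdot\sum_{i>0}u^k_{0i}u^{k*}_{0i}.
\]
Together with (\ref{decay}), this shows that $\|r(cx_N)a\|_h=O(\theta^N)$ for $c\in C$ and $a\in\clm\clo$. Since $r(cx_N)=r(cx_{N-M})X_M$, the same holds for all $a\in\cli$.

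Let $Z=r(yx_n)$, and suppose that $Z=\sum a_ib_i$ with $a_i,b_i\in\cli$. The element $X_NZ$ is $r(yx_{N+n})$ times a scalar of modulus $\theta^N$. Hence $\theta^{-2N}\|X_NZ\|_h^2$ has a positive limit. On the other hand,
\[
\|X_NZ\|_h^2=\sum_ih\big(X_Na_i\,(X_NZb_i^*)^*\big)=O(\theta^N)\,O(\theta^{2N}),
\]
a contradiction. \qed

The image of $X_n$ in $\clo(H)$ is $\chi^{n/g}$ for a group-like unitary $\chi$, and the coaction of $H$ sends $x_n$ to $x_n\ot\chi^{n/g}$. So this coaction extends from $\clp$ to its localization $Y[x]=\bigcup_n\clp x_n^{-1}$.

\begin{lmma}\label{diag}
The coaction of $H$ sends every monomial $y\in Y[x]$ to $y\ot\chi_y$, where the $\chi_y$ are commuting group-like unitaries. If $y$ has weight $m$, then $\chi_y^{kg}=\chi^{km}$ for some $k>0$.
\end{lmma}

\pf Write the image of $y$ as $\sum y_i\ot a_i$, with independent monomials $y_i$ and $a_i\ne0$. Conjugating by $x\ot\chi$ and comparing the $C^*$ norms of the coefficients, we see that every $y_i$ has the rate of $y$. So the monomials of a given rate span a subcomodule.

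Let $\rho_H$ be the automorphism of $Y[x]$ defined by the Woronowicz characters of $H$. It fixes $x$. By the formula for $\kappa^2$ in (\ref{wor}), $\rho\rho_H^{-1}$ is an $H$-intertwiner. In particular $\rho_H$ commutes with $\rho$, so it multiplies each monomial by a positive number. If $y,y'$ have the same rate, then $y^g$ is a multiple of $y'^gx^l$ for some $l$, so this number depends only on the rate. Thus $\rho_H$ is scalar on each of the subcomodules above, and hence $\rho_H=1$. So $\rho$ is an $H$-intertwiner, and $H$ preserves both weight and rate. Lemma \ref{mono} gives the first claim.

For $n>0$ the element $x_n^*x_n\in\clp_0$ is fixed by $H$. It is not a scalar, as $x_n$ has nonzero weight. So some nonconstant monomial of weight zero is fixed by $H$. The monomials of weight zero are the multiples of the powers of $z$, so some power of $y^gx^{-m}$ is fixed as well. \qed

\begin{ppsn}\label{unique}
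We have $\theta=t$, and there is exactly one dominant monomial.
\end{ppsn}

\pf We compute in the $\clo(H)$-bimodule $\cli/\cli^2$. Let $y$ be dominant of depth $\gamma$. Take $n$ large and put $v=yx_n\in R_n$. The class $Z$ of $r(v)$ is nonzero by Lemma \ref{conormal}. It is an eigenvector for conjugation by $\chi$, with eigenvalue of modulus $\theta^g$. So Lemma \ref{diag} gives:

\smallskip
$(*)$ {\it If $y'$ is a monomial of weight $m$ and $\chi_{y'}Z\chi_{y'}^{-1}=\lambda Z$, then $|\lambda|=\theta^m$.}
\smallskip

The antipode axiom, applied to $r(v)$, gives $\chi_{x_n}^{-1}Z+\kappa(Z)\chi_v=0$. Hence $\kappa^2(Z)=\chi_yZ\chi_y^{-1}$. But $\kappa^2(Z)=t^{-\gamma}Z$ by (\ref{wor}). So $(*)$ gives $\theta=t$.

For $w=cx_N\in R$ let $\varphi(w)$ and $\ell(w)$ be the coefficients of $1$ and of $y$ in $c$. A dominant monomial is not a product of two basis elements of positive depth. So for $w,w'\in R_n$,
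\[
\ell(ww')=\ell(w)\varphi(w')+\zeta\,\varphi(w)\ell(w'),
\]
where $x_nyx_n^{-1}=\zeta y$ and $|\zeta|=t^n$. Hence $\Lambda=(\ell\ot\id)\alpha$ satisfies
\[
\Lambda(ww')=\Lambda(w)r(w')+\zeta\,r(w)\Lambda(w').
\]
By Lemma \ref{diag}, $\Lambda(w)\equiv\ell(w)\chi_v$ modulo $\cli$.

Suppose that $y'$ is another dominant monomial, and define $v'$ and $Z'$ as above, with the same large $n$. Then $vv'=\nu v'v$ for a scalar $\nu\ne0$. Applying $\Lambda$ gives $\chi_vZ'=\nu\zeta Z'\chi_v$. By $(*)$ for $Z'$ we get $|\nu|t^n=t^{n-\gamma}$, so $|\nu|>1$. Exchanging $y$ and $y'$ gives $|\nu^{-1}|>1$, which is absurd. \qed

Let $\ve$ be the dominant monomial, normalized by $\|\ve\|=1$, and let $s$ be its depth. Put $\mu=t^{s/2}$.

\begin{ppsn}\label{plane}
$C$ is the polynomial ring $\IC[\ve]$. For $n\in\Sigma$ the number $j=2n/s$ is an integer, $R_n$ has the orthogonal basis $\ve^kx_n$, $0\le k\le j$, and
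\begin{equation}\label{norms}
\sum_k\frac{z^k}{\|\ve^kx_n\|^2}=\prod_{i=0}^{j-1}\big(1+(1-\mu^2)\mu^{2i}z\big).
\end{equation}
\end{ppsn}

\pf Let $a$ be right multiplication by $\ve$ on $C$, and let $\ell$ be the coefficient of $\ve$. Take $n$ so large that $\ve x_n\in R_n$, and put $\beta=\sum_i|\ell(e_i)|^2>0$. For large $N$ identify $R_{N,\gamma}$ with $C_\gamma$. Then $S_0$ becomes the identity map, so $S_0S_0^*$ and $S_0^*S_0$ become the same operator on $C_\gamma$. For $i>0$, Proposition \ref{unique} gives $S_i=\zeta_N(\ell(e_i)a+o(1))$ with $|\zeta_N|=t^N$. Here $\ell(e_i)=0$ unless $\gamma_i=s$. The inner products converge, by Lemma \ref{limit}. Subtracting the two identities in (\ref{two}), we get
\[
t^{-2N}\eta_N\longrightarrow\beta\,(t^sa^*a-aa^*)\quad\mbox{on each }C_\gamma .
\]
The left side is a scalar which does not depend on $\gamma$. Taking $\gamma=0$ shows that
\begin{equation}\label{osc}
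t^{-2N}\eta_N\to\beta t^s,\qquad t^sa^*a-aa^*=t^s .
\end{equation}
So $a$ is injective, and all powers of $\ve$ are nonzero in $C$.

Suppose that $y$ is another basis element of depth $s$. Its rate is $t^{p'/p}$ with integers $p'>p>0$. By Lemma \ref{mono}, $\ve^{p'g}$ is a multiple of $y^{pg}x^{-(p'-p)s}$, which is zero in $C$. This is impossible, so $C_s=\IC\ve$. It follows that $\beta=\|\ve x_n\|^{-2}\le1$.

Now we bound $\eta_N$ from below. The space $R_N$ has no vectors of depth greater than $2N$. For $0<\gamma\le2n$, Proposition \ref{top} and Lemma \ref{inj} give
\[
\dim R_{N+n,2N+\gamma}=\dim R_{N+n,2n-\gamma}\ge\dim R_{n,2n-\gamma}=\dim R_{n,\gamma}.
\]
Hence $E_N\eta_N=E_{N+n}-E_N\ge t^{2N}(E_n-1)$. By (\ref{osc}), $E_n-1\le t^sE$. Letting $n\to\infty$ gives $E\le(1-t^s)^{-1}$. The powers of $\ve$ already contribute this much to $E$, so $C=\IC[\ve]$. Since $C_{2n}\ne0$, $s$ divides $2n$.

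By (\ref{osc}), $\|\ve^{k+1}\|^2/\|\ve^k\|^2=1+\mu^{-2}+\cdots+\mu^{-2k}$. So Euler's identity gives
\[
f(z):=\sum_k\frac{z^k}{\|\ve^k\|^2}=\prod_{i\ge0}\big(1+(1-\mu^2)\mu^{2i}z\big).
\]
For any $n\in\Sigma$, let $f_n(z)$ be the left side of (\ref{norms}), summed over those $k$ with $\ve^kx_n\in R_n$. The product $\ve^ix_n\cdot\ve^kx_N$ is $\ve^{i+k}x_{n+N}$ times a scalar of modulus $t^{nk}=\mu^{jk}$. As $m$ is a coisometry,
\begin{equation}\label{rec}
f_{n+N}(z)=f_n(z)f_N(\mu^{2j}z).
\end{equation}
Letting $N\to\infty$ gives $f_n(z)=f(z)/f(\mu^{2j}z)$, which is (\ref{norms}). All $j+1$ coefficients of this polynomial are nonzero. \qed

\section{The classification}

Put $J=\{2n/s:n\in\Sigma\}$ and $j_0=\gcd J$. Choose $\zeta\in\IT$ with $x\ve x^{-1}=(\zeta\mu)^{j_0}\ve$, and consider the quantum plane
\[
\IC\langle\xi,\eta\rangle/(\xi\eta-\zeta\mu\,\eta\xi)=\bigoplus_{j\ge0}V_j .
\]
It is a comodule algebra over the quantum $U(2)$ group with complex parameter, which we denote by $U$; see \cite{GS}. This CQG is the twist of $U_\mu(2)$ by an alternating bicharacter on the dual of its diagonal torus. Its irreducible representations are the $V_j\ot\det^k$, of degree $j+2k$, with the weights and fusion rules of $U(2)$. The coefficients of degree zero span $\clo(SO_\mu(3))$. Conjugation by the group-like element $\det$ on $\clo(U)$ is the automorphism given by conjugation by an element of the torus.

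Give $V_j$ the invariant inner product with $\|\xi^j\|=1$. Then (\ref{rec}) holds in the quantum plane as well, with $(1-\mu^2)^{-1/2}\eta\xi^{-1}$ in place of $\ve$. Formula (\ref{norms}) holds there for $j=1$, hence for all $j$. So Proposition \ref{plane} gives an isometric algebra isomorphism
\[
R\cong\bigoplus_{j\in J}V_j .
\]
Now $G$ and $U$ act on the same words, and the maps in $\clc$ are intertwiners for both.

\begin{lmma}\label{full}
Every $U$-intertwiner between words is a $G$-intertwiner.
\end{lmma}

\pf In (\ref{iota}), the operator $\iota^*\iota=(\iota\ot x_M)^*(\iota\ot x_M)$ lies in $\cld$ and is invertible. Hence $\cld$ contains $1\ot L_M^*L_M\ot1$, acting on any chosen factor $R_a$ of a word. The eigenvalue of $L_M^*L_M$ on $\ve^kx_a$ is $t^{2Mk}\|\ve^kx_{M+a}\|^2/\|\ve^kx_a\|^2$. For large $M$ these numbers are distinct. So $\cld$ contains the projection onto each tensor product of basis vectors.

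Let $W,W'$ be words of the same degree $n$; otherwise there is no nonzero $U$-intertwiner. The multiplication maps $W\to R_n$ and $W'\to R_n$ send each such tensor to a nonzero multiple of the basis vector of the same total depth. So $\cld(W,W')$ contains every depth preserving map. By Lemma \ref{cat}(i), for some $N$ the dimension of $\clc(R_N\ot W,R_N\ot W')$ is at least that of the zero weight space of $W'\ot\overline W$.

The latter is an upper bound for $\dim{\rm Hom}_U(R_N\ot W,R_N\ot W')$, since $\overline{R_N}\ot R_N$ is multiplicity free and each summand has a vector of weight zero. Thus for $T\in{\rm Hom}_U(W,W')$ the map $1_{R_N}\ot T$ lies in $\clc$. So it is a $G$-intertwiner, and hence so is $T$. \qed

\begin{ppsn}\label{group}
$G$ is one of $SU_{\pm\mu}(2)$, $SO_\mu(3)$, $O_\mu(3)$, $O'_\mu(3)$.
\end{ppsn}

\pf By Lemma \ref{full} and the double commutant theorem, sending the coefficients of words in $\clo(U)$ to the same coefficients in $\clo$ is a well defined bialgebra map $\pi$. It is onto, by faithfulness. For $j\in J$ we have $\det^j\subset V_j\ot V_j$, so $\det^j$ is a normal element of the domain of $\pi$. Its image is group-like, hence invertible. Since $\overline{V_j}=V_j\ot\det^{-j}$, inverting these elements extends $\pi$ to a Hopf $*$-algebra map $\clu\to\clo$. Here $\clu\subset\clo(U)$ is the Hopf $*$-subalgebra generated by the $V_j$, $j\in J$. It is the span of all coefficients of degree divisible by $j_0$.

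For $j\in J$, $V_j$ is irreducible under $G$, so $V_j\ot\overline{V_j}$ has only one $G$-invariant vector up to scalars. Hence no nontrivial irreducible representation of degree zero has a $G$-invariant vector. It follows that $\pi$ preserves the Haar state of $\clo(SO_\mu(3))$, and so is injective there. It also follows that every irreducible comodule $Z$ of $\clu$ stays irreducible under $G$, since $Z\ot\overline Z$ has degree zero. Decomposing $\overline Z\ot Z'$, we see that two of them become equivalent exactly when $Z'\cong Z\ot\det^k$ with $\pi(\det^k)=1$. The $V_j$, $j\in J$, are self-conjugate under $G$, so $\pi(\det^j)=1$. Therefore $\pi(\det^{j_0})=1$.

If $j_0$ is odd, then $G$ has exactly one irreducible representation of each dimension, with the fusion rules of $SU(2)$. The two dimensional one has quantum dimension $\mu+\mu^{-1}$. A CQG with these fusion rules is a free orthogonal quantum group (\cite{Ban}), and in dimension two this means $G=SU_{\pm\mu}(2)$.

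If $j_0$ is even, then $\clu$ is the crossed product of $\clo(SO_\mu(3))$ by the powers of $\det^{j_0/2}$. If this element maps to $1$, then $G=SO_\mu(3)$. Otherwise $\clo=\clo(SO_\mu(3))\rtimes\IZ_2$, where $\IZ_2$ acts as conjugation by a torus element of order one or two. These two cases are $O_\mu(3)$ and $O'_\mu(3)$. \qed

We now drop the standing assumptions and state the main result.

\begin{thm}\label{main}
Let a CQG $G$ act faithfully and ergodically on a unital $C^*$ algebra. Suppose that $\clp$ is a domain with $\GK\clp<3$. Then the following are equivalent:

{\rm(a)} $G$ is not of Kac type;

{\rm(b)} the invariant state is not a trace;

{\rm(c)} for some $0<\mu<1$, the CQG and its action are isomorphic to one of {\rm(I)--(V)}.
\end{thm}

\pf Clearly (c) implies (a), and we saw in Section 2 that (a) implies (b). Assume (b). Consider a finitely generated invariant $*$-subalgebra of $\clp$ on which $\omega$ is not a trace, together with the CQG generated by its coefficients. By Proposition \ref{plane}, this subalgebra is a sum of irreducibles of dimensions $j+1$, one for each $j$ in a submonoid $J$ of $\IN$. Submonoids of $\IN$ satisfy the ascending chain condition, so $\clp$ is finitely generated. Now Proposition \ref{group} and Lemma \ref{list} give (c). \qed

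\begin{rmrk}
Both hypotheses on $\clp$ are needed. The action of $SU_\mu(2)$ on itself has $\GK\clp=3$. The product of the quantum permutation group $S_n^+$ with $SO_\mu(3)$ acts ergodically on $n$ disjoint Podle\'s spheres.
\end{rmrk}

\section{Ergodic actions on the $C^*$ algebra $S^2_{\mu,c}$, $c>0$}

Let $\cla\subset\bigoplus_{i=1}^r\clb(\clh_i)$, $r\ge1$, be a unital $C^*$ algebra containing $\clj=\bigoplus_i\clk(\clh_i)$, with $\cla/\clj\cong C(\IT)$. Assume that a lift of the coordinate function has nonzero Fredholm index on each $\clh_i$. The Toeplitz algebra is an example with $r=1$. The sphere $S^2_{\mu,c}$, $0<c\le\infty$, is an example with $r=2$, in the representation $\pi_+\oplus\pi_-$ used in \cite{BG3}.

\begin{ppsn}\label{growth}
For every ergodic action of a CQG on $\cla$, the invariant state is not a trace and $\GK\clp\le2$.
\end{ppsn}

\pf The GNS image of $\cla$ contains $\clp$, so it is not commutative. Hence the kernel of the GNS representation misses some $\clk(\clh_i)$, and so acts as zero on that $\clh_i$. By the index assumption $C(\IT)$ embeds in the Calkin algebra of $\clh_i$. So the kernel lies in $\clj$. After deleting some of the $\clh_i$, we may therefore assume that $\omega$ is a faithful KMS state for $\sigma^{i\tau}$.

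On $\clj$ we have $\omega=\Tr(\Theta\,\cdot)$, with $\Theta$ injective and of trace class. If $\sigma(b)=\lambda b$, then $\omega(bk)=\lambda\omega(kb)$ for $k\in\clj$, and so
\begin{equation}\label{shift}
\Theta b=\lambda b\Theta .
\end{equation}

The flow $\sigma^{i\tau}$ preserves the commutator ideal $\clj$ and induces a flow on $\IT$. Its eigenfunctions span a dense subspace, so it is equicontinuous. Hence, in a suitable coordinate $z$, it is a flow of rotations, possibly trivial. Approximate a lift of $z$ by an element of $\clp$, and take the component with the same eigenvalue as $z$. This operation is a mean over the flow, so it is contractive. We obtain $b\in\clp$ with $\sigma(b)=\lambda b$ whose symbol is close to $z$.

Thus $b$ is Fredholm, with nonzero index on each $\clh_i$. If $\lambda=1$, then $b$ would be a direct sum of finite square matrices, by (\ref{shift}), and would have index zero. So $\lambda\ne1$, and $\omega$ is not a trace. Replacing $b$ by $b^*$ if necessary, assume $\lambda<1$. The difference $\omega'=\omega-\Tr(\Theta\,\cdot)$ is a positive functional on $C(\IT)$ with $\omega'(bb^*)=\lambda\omega'(b^*b)$. So $\omega'=0$.

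Since $b$ is Fredholm, it maps $\ker(\Theta-\vartheta)$ bijectively onto $\ker(\Theta-\lambda\vartheta)$ for all but finitely many $\vartheta>0$. So the eigenvalues $\vartheta_k$ of $\Theta$ lie in finitely many geometric progressions of ratio $\lambda$ and have bounded multiplicity. Hence, for $d\ge1$,
\begin{equation}\label{count}
N(d):=\#\{k:\vartheta_k\ge1/d\}=O(1+\log d),\qquad d\sum_{\vartheta_k<1/d}\vartheta_k=O(1).
\end{equation}

Let $F\subset\clp$ be finite dimensional and invariant under $G$, $\sigma$ and $*$. Put $d=\Tr(\sigma|_F)$. Let $f$ run over an orthonormal basis of $F$ consisting of eigenvectors of $\sigma$, and let $f_{jk}$ be the matrix entries of $f$ in an eigenbasis of $\Theta$. Put $P_{jk}=\vartheta_k\sum_f|f_{jk}|^2$. The operators $f\Theta^{1/2}$ are orthonormal for the Hilbert--Schmidt inner product, so $P_{jk}\le1$. At least half of the $f$ have eigenvalue $\ge1$. So (\ref{shift}) and (\ref{row}) give
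\[
\dim F\le2\sum_j\ \sum_{k:\ \vartheta_k\le\vartheta_j}P_{jk},\qquad\quad\sum_k\frac{P_{jk}}{\vartheta_k}=d\quad\mbox{for every }j .
\]
By the second formula, the inner sum in the first is at most $d\vartheta_j$, and also at most $N(d)+1$. So (\ref{count}) gives $\dim F=O((1+\log d)^2)$.

The space $F^n$ has the same invariance properties, and $\Tr(\sigma|_{F^n})\le d^n$. Hence $\dim F^n=O(n^2)$. Every finite subset of $\clp$ lies in such an $F$. \qed

\begin{thm}\label{sphere}
Let a CQG $G$ act faithfully and ergodically on $\cla$, and suppose that $\clp$ is a domain; this is automatic if $\clo(G)$ is a domain. Then the action is one of {\rm(I)--(V)}, for some parameter $\nu\in(0,1)$. In particular:

{\rm(i)} If $\cla=S^2_{\mu,c}$ with $c>0$, then the action is of type {\rm(I)}, {\rm(IV)} or {\rm(V)}. If $\clo(G)$ is a domain, then $G=SO_\nu(3)$ and the action is isomorphic to a Podle\'s action.

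{\rm(ii)} If $\cla$ is the Toeplitz algebra, then $G=SU_{-\nu}(2)$ and the action is of type {\rm(III)}.
\end{thm}

\pf For a character $\phi$ of $\cla$, the $*$-homomorphism $(\phi\ot\id)\alpha:\clp\to\clo(G)$ carries $\omega$ to $h$, so it is injective. Hence $\clp$ is a domain if $\clo(G)$ is. The main claim follows from Proposition \ref{growth} and Theorem \ref{main}.

The $C^*$ algebras in (II) and (III) have only one infinite dimensional irreducible representation, while $S^2_{\mu,c}$ has two. The Hopf algebras in (IV) and (V) have a group-like element of order two, so they are not domains. This gives (i). For (ii), the sphere with $c=0$ has only one character, and the other spheres have two infinite dimensional irreducible representations. The $K_0$ group in (II) has torsion (\cite{HMS}), unlike that of the Toeplitz algebra. \qed

\begin{crlre}
Consider any spectral triple of compact type whose underlying $C^*$ algebra is $S^2_{\mu,c}$, $c>0$, and any of its quantum groups of orientation and volume preserving isometries. Suppose that this CQG has a $C^*$-action which is ergodic, with $\clp$ a domain. Then it is $SO_\nu(3)$, $O_\nu(3)$ or $O'_\nu(3)$ for some $\nu$. In particular it is a matrix quantum group with a three dimensional fundamental representation.
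\end{crlre}

\pf The action is faithful by the definition of the quantum isometry group in \cite{BG1}, so Theorem \ref{sphere}(i) applies. \qed

\begin{rmrk}
The parameter $\nu$ need not equal $\mu$, since the $C^*$ algebras $S^2_{\mu,c}$ with $0<\mu<1$ and $c>0$ are all isomorphic. It is the action which determines the parameters and the coordinate algebra.
\end{rmrk}

\end{document}
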